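\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mot}{\operatorname{\mathbf{Mot}}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\ro}{\mathrm{o}}
\renewcommand{\phi}{\varphi}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
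\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Pure birational motives and graded rings]{Pure birational motives and a lemma on graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn and Sujatha proved that, once the exponential characteristic is inverted, a correspondence vanishes over a dense open subset of its source exactly when it factors through a multiple of the Lefschetz motive. We reprove this in the same generality, without quoting Gabber's alteration theorem. An elementary lemma on $\Z$-graded rings lets us start directly from de Jong's Galois alterations.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $F$ be a field of exponential characteristic $p$. In \cite{KS}, Kahn and Sujatha obtain pure birational motives from effective pure motives over $F$, with coefficients in a ring $A$ and modulo an adequate equivalence $\sim$, by dividing out one of two ideals:
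\begin{itemize}
\item the ideal $\sL_\sim$ of morphisms factoring through some $P\otimes\bL$, where $P$ is effective and $\bL$ is the Lefschetz motive;
\item the ideal $\sI_\sim$ of correspondences from $X$ to $Y$ which die on $U\times Y$ for some dense open $U\subseteq X$.
\end{itemize}
The second one is defined when the pair $(A,\sim)$ is \emph{extendible}, for example when $\sim$ is rational or algebraic equivalence. Their main theorem \cite[Th. 2.4.1]{KS} says that the two resulting categories coincide as soon as $p$ is invertible in $A$. In particular, morphisms of birational Chow motives are $0$-cycles over function fields.

The difficulty lies in the coefficients. For a $\mathbf{Q}$-algebra $A$, any smooth alteration of the support in $X$ of a correspondence gives the required factorisation. In general one needs alterations of degree prime to a given prime $l\ne p$, and \cite{KS} takes them from Gabber's theorem \cite[Exp. X, Th. 2.1]{ILO}. The proof of the latter has two stages. The first is de Jong's Galois alteration theorem \cite{dJ2}. The second desingularises the quotient of a smooth variety by an $l$-group. It rests on Gabber's modification theorem, and so on log regular schemes, very tame actions and canonical resolution of toric singularities \cite[Exp. VI and VIII]{ILO}. Bergh and Rydh \cite[Th. G]{BR} deduce the second stage from the destackification algorithm of \cite{bergh,BR} instead.

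Here we keep the first stage, and replace all the machinery of the second by the following observation (Lemma \ref{key}):
\begin{quote}
\emph{If a smooth $\Z$-graded domain over a perfect field has a unit of degree $n>0$, its homogeneous elements of degree $<n$ generate a smooth subalgebra.}
\end{quote}
It is proved by counting the generators of one maximal ideal. Taking $\Proj$ of the non-negative part of this subalgebra lowers $n$, and repeating the operation resolves the quotients we need. There are no coordinates, boundary divisors, fans or stacks, and no choice is made, so that gluing and equivariance are automatic.

There is also a saving on the motivic side. In \cite[Prop. 2.3.4]{KS}, a moving lemma for $0$-cycles is used to show beforehand that $\sI_\sim$ is an ideal. We compare $\sI_\sim$ and $\sL_\sim$ as groups, and this fact comes out as a consequence. The proof below thus uses de Jong's theorem (stated as Theorem \ref{dJ}), textbook commutative algebra and basic intersection theory. No result of \cite{KS} is assumed.

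Section \ref{s1} sets up the notation and deals with imperfect fields. Section \ref{s2} contains the lemma and its geometric consequences. The theorem of Kahn and Sujatha is proved in Section \ref{s3}.

Several of the ideas used here are due to others. Factoring a correspondence through a desingularisation of its support goes back to Bloch and Srinivas \cite{BS}. We carry out this step as in \cite{KS}, where Fakhruddin is thanked for it; see \cite[Lemma 4.1]{kum} for a recent version in characteristic $0$. The treatment of imperfect fields also follows \cite{KS}. Passing to a Sylow subgroup in a Galois alteration is Gabber's idea, and the statements of Proposition \ref{quot} and Corollary \ref{alt} are special cases of his results. Cyclic quotient singularities were resolved by induction on their order by Fujiki \cite{fujiki}. The work closest to Section \ref{s2} is that of Buonerba \cite{buon}, who does this in any characteristic by gluing weighted blow-ups defined in \'etale coordinates. Locally our modification is such a blow-up, presented as a change of $\G_m$-quotient in the manner of W\l odarczyk \cite{wlod} (Example \ref{wb}). Our contribution is its description by truncating degrees, with the direct proof of smoothness; we have not seen these elsewhere.

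\section{Correspondences and two ideals}\label{s1}

A \emph{variety} is an integral separated scheme of finite type over a field; it need not be geometrically integral. An \emph{alteration} is a proper, surjective, generically finite morphism of varieties.

\subsection{Effective motives}
Let $(A,\sim)$ be an adequate pair: $A$ is a commutative ring and $\sim$ is an adequate equivalence on cycles with coefficients in $A$. For $X$ smooth projective, the group $\sZ^\sim_n(X,A)$ of $n$-dimensional cycles modulo $\sim$ is a quotient of $CH_n(X)\otimes A$.

We write $\Mot^\eff_\sim(F,A)$ for the category of effective motives, with the covariant convention of \cite{KS}. Its objects are the direct summands of finite sums of motives $h(X)$ of smooth projective varieties. Put $M(i)=M\otimes\bL^{\otimes i}$, where $h(\P^1)=\mathbf{1}\oplus\bL$. Then
\begin{equation}\label{hom}
\Hom(h(X)(i),h(Y)(j))=\sZ^\sim_{\dim X+i-j}(X\times Y,A).
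\end{equation}
The composite of classes $\alpha$ on $X\times T$ and $\beta$ on $T\times Y$ is
\begin{equation}\label{comp}
\beta\circ\alpha=(p_{XY})_*(p_{XT}^*\alpha\cdot p_{TY}^*\beta).
\end{equation}
If $\alpha$ is the transposed graph of a morphism $g:T\to X$, this gives
\begin{equation}\label{push}
\beta\circ{}^t\Gamma_g=(g\times 1_Y)_*\beta
\end{equation}
by \cite[Prop. 16.1.1]{fulton}.

\subsection{The two ideals}

\begin{defn}
a) We denote by $\sL_\sim(M,N)$ the group of morphisms $M\to N$ of $\Mot^\eff_\sim(F,A)$ which factor through $P(1)$ for some effective motive $P$.

b) The pair $(A,\sim)$ is \emph{extendible} if $\sim$ is given on all quasi-projective varieties, is respected by flat pull-back and proper push-forward, and makes the sequence
\[\sZ_n^\sim(Z,A)\to \sZ_n^\sim(X,A)\to \sZ_n^\sim(X-Z,A)\to 0\]
exact for every closed subset $Z$ of a smooth projective $X$.

c) For such a pair, $\sI_\sim(X,Y)\subseteq\Hom(h(X),h(Y))$ is the group of classes which restrict to $0$ on $U\times Y$ for some dense open $U\subseteq X$. If $M$ and $N$ are direct summands of $h(X)$ and $h(Y)$, with $X$ and $Y$ possibly disconnected, we put $\sI_\sim(M,N)=\Hom(M,N)\cap\sI_\sim(X,Y)$.
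\end{defn}

Clearly $\sL_\sim$ is an ideal, stable under tensor product with any morphism. We do not assume this for $\sI_\sim$.

Let $X,Y$ be smooth projective varieties. Call a closed subvariety of $X\times Y$ \emph{vertical} if it has dimension $\dim X$ and does not dominate $X$. By the exact sequence in b), $\sI_\sim(X,Y)$ is the $A$-module spanned by the classes of vertical subvarieties.

\subsection{Imperfect fields}
The next lemma is a case of \cite[Prop. 1.7.2]{KS}. We include the argument for completeness.

\begin{lemma}\label{perf}
If $k$ is the perfect closure of $F$, extension of scalars is an equivalence of tensor categories
\[\Mot^\eff_\rat(F,\Z[1/p])\to\Mot^\eff_\rat(k,\Z[1/p]).\]
\end{lemma}

\begin{proof}
Assume $p>1$. Let $\phi$ be a finite, flat, radicial morphism, of degree $p^r$. On cycles, $\phi_*\phi^*=p^r$ and $\phi_*$ is injective, so $\phi^*\phi_*=p^r$. Hence $\phi_*$ and $\phi^*$ are bijective on Chow groups with $p$ inverted.

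Apply this to $(X\times Y)_{F'}\to X\times Y$ for the finite subextensions $F'$ of $k/F$. In the limit we get full faithfulness.

Let now $T$ be a smooth projective $k$-variety. Its equations have coefficients in $F^{1/q}$ for some power $q$ of $p$, so its Frobenius twist $T^{(q)}$ comes from a smooth projective $F$-variety. The first paragraph applies to the relative Frobenius $T\to T^{(q)}$, and to its product with any smooth projective $k$-variety. By Yoneda's lemma $h(T)\simeq h(T^{(q)})$, whence essential surjectivity.
\end{proof}

\section{Graded rings and quotients}\label{s2}

In this section, $k$ is a perfect field. Smooth algebras are of finite type, and groups act by $k$-automorphisms.

\subsection{A lemma on graded rings}

\begin{lemma}\label{key}
Let $R=\bigoplus_{j\in\Z}R_j$ be a graded $k$-algebra, with $R_0$ of finite type. Suppose that $R$ is a smooth domain and contains a unit $u$ of degree $-n$, where $n\ge1$. Then the subalgebra $B$ generated by the $R_j$ with $j<n$ is smooth over $k$.
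\end{lemma}

\begin{proof}
Each $R_j$ is a finite $R_0$-module, because the ideal $R_jR$ is generated by finitely many elements of $R_j$. From $R_j=uR_{j+n}$ we get
\[B=R_0[u,R_1,\dots,R_{n-1}],\qquad B[1/u]=R,\qquad B_j\subseteq uB\ \text{ for } j<0.\]
So $B$ is a domain of finite type, with the same dimension $d$ as $R$.

Suppose that $B$ is not smooth. Its non-smooth locus is defined by a homogeneous ideal, the $d$-th Fitting ideal of the graded module $\Omega_{B/k}$. Enlarge this to an ideal $\fn$ which is maximal among proper homogeneous ideals. Every nonzero homogeneous element of $B/\fn$ is then invertible. As $B[1/u]$ is smooth, this forces $u\in\fn$. Therefore $B/\fn$ vanishes in negative degrees, and hence in positive degrees as well. Thus $\fn$ is a maximal ideal, of the form
\[\fn=\fm\oplus\bigoplus_{j\neq0}B_j\]
with $\fm$ maximal in $R_0$. Put $\kappa=R_0/\fm=B/\fn$. We shall show that $\dim_\kappa\fn/\fn^2\le d$. Then $B_\fn$ is regular and, $k$ being perfect, $B$ is smooth at $\fn$: a contradiction.

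Let $\fp$ be the ideal \emph{of $R$} generated by $\fm,R_1,\dots,R_{n-1}$. For $0<j<n$ we have $R_jR_{-j}\subseteq\fn\cap R_0=\fm$. So $\fp_0=\fm$ and $R/\fp=\kappa[u,u^{-1}]$. In particular, $\fp$ is a prime ideal of height $d-1$. Since $u$ is a unit of degree $-n$,
\[\fp/\fp^2=E\otimes_\kappa\kappa[u,u^{-1}],\qquad\text{where } E=\bigoplus_{0\le j<n}(\fp/\fp^2)_j.\]
The local ring $R_\fp$ is regular, so $\dim_\kappa E=d-1$.

We have $\fp_i\subseteq\fn$ for all $i<n$. Moving powers of $u$ from one factor to the other, we find
\[(\fp^2)_j=\sum_{0\le i<n}\fp_i\,\fp_{j-i}\subseteq\fn^2\qquad(0\le j<n).\]
The inclusions $\fp_j\subseteq\fn$ therefore induce a $\kappa$-linear map $E\to\fn/\fn^2$. Now $\fn$ is generated by $u$ and by $\fm,R_1,\dots,R_{n-1}$, that is, by $u$ and $\fp_0,\dots,\fp_{n-1}$. So $\fn/\fn^2$ is spanned by $u$ and the image of $E$, and has dimension at most $d$.
\end{proof}

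\subsection{Seifert algebras}
The name below refers to the Seifert $\G_m$-bundles of \cite{kollar}.

\begin{defn}
Let $S$ be a $k$-variety and $n\ge1$. A \emph{Seifert algebra of level $n$} on $S$ is a quasi-coherent graded $\sO_S$-algebra $\sR=\bigoplus_{j\in\Z}\sR_j$ such that
\begin{enumerate}
\item[(i)] $\sR_0=\sO_S$ and $\sR_1\ne0$;
\item[(ii)] $\Spec_S\sR$ is a smooth $k$-variety;
\item[(iii)] near each point of $S$, $\sR$ has a homogeneous unit of some degree $m$ with $1\le m\le n$.
\end{enumerate}
\end{defn}

\begin{prop}\label{res}
Let $S$ be a projective $k$-variety with a Seifert algebra $\sR$. Let a group $H$ act on $(S,\sR)$, preserving degrees. Then there is an $H$-equivariant birational morphism $\tilde S\to S$, with $\tilde S$ a smooth projective variety.
\end{prop}

\begin{proof}
We use induction on the level $n$. If $n=1$, then $\Spec_S\sR$ is isomorphic to $S\times\G_m$ locally on $S$, so $S$ is smooth.

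Let $n>1$, and let $\sB\subseteq\sR$ be the subalgebra generated by the $\sR_j$ with $j<n$. Then $\Spec_S\sB$ is a smooth variety. Indeed, consider an affine open subset of $S$ over which $\sR$ has a unit $v$ of degree $m$ as in (iii). If $m=n$, apply Lemma \ref{key} with $u=v^{-1}$. If $m<n$, then over this subset $\sB$ contains $v^{\pm1}$ and $\sR_0,\dots,\sR_{m-1}$, so it equals $\sR$.

Next, we have
\[\sB_{\ge0}=\sO_S[\sR_1,\dots,\sR_{n-1}].\]
To see this, take a product of homogeneous elements of degrees $<n$. A factor of negative degree and one of positive degree can be merged into a single factor of degree $<n$. If the total degree is $\ge0$, repeating this removes all factors of negative degree.

Put
\[S'=\Proj_S\sB_{\ge0},\qquad \sR'=\bigoplus_{j\in\Z}\sO_{S'}(j).\]
The $\sR_j$ are coherent, as in the proof of Lemma \ref{key}, so $S'$ is a projective variety. Let $K=k(S)$, and let $t\ne0$ be an element of the generic fibre of $\sR_1$. It is invertible, since $t^mv^{-1}\in K^*$. The generic fibres of $\sR$ and $\sB_{\ge0}$ are therefore $K[t,t^{-1}]$ and $K[t]$, and $S'\to S$ is birational.

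Over an affine open subset of $S$, write $B$ for the ring of sections of $\sB$. There $S'$ is covered by the open sets $D_+(f)$, with $f\in B$ nonzero and homogeneous of degree between $1$ and $n-1$, and
\[\sR'(D_+(f))=B_{\ge0}[1/f]=B[1/f].\]
This is a smooth domain, nonzero in degree $1$, in which $f$ is a unit. So $\sR'$ is a Seifert algebra of level $n-1$ on $S'$. The pair $(S',\sR')$ was built from $(S,\sR)$ and $n$ without choices, so $H$ acts on it and $S'\to S$ is equivariant. The induction hypothesis applied to $(S',\sR')$ finishes the proof.
\end{proof}

\begin{ex}\label{wb}
Let $R=k[x_1,\dots,x_r,u^{\pm1}]$, with $\deg u=-n$ and $\deg x_i=a_i$, where $0<a_i<n$ and $\gcd(a_1,\dots,a_r,n)=1$. Then $S=\Spec R_0$ is the quotient of $\A^r$ by $\mu_n$ acting with weights $a_i$. A monomial of degree $<n$ cannot involve a negative power of $u$, so $B=k[x_1,\dots,x_r,u]$. The varieties $S$ and $S'$ are the quotients by $\G_m$ of the open subsets $\{u\ne0\}$ and $\{x\ne0\}$ of $\Spec B$, and $S'\to S$ is the blow-up with weights $\frac1n(a_1,\dots,a_r)$.
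\end{ex}

\subsection{Quotients by $l$-groups}

\begin{prop}\label{quot}
Let $l$ be a prime such that $k$ contains a primitive $l$-th root of unity $\zeta$. Let a finite $l$-group $H$ act on a smooth projective $k$-variety $V$. Then there is a birational morphism $T\to V/H$, with $T$ a smooth projective variety.
\end{prop}

\begin{proof}
We use induction on $|H|$, and may assume that $H$ is nontrivial and acts faithfully. Choose a central element $\sigma$ of order $l$, and let $S=V/\langle\sigma\rangle$, a projective variety.

Let $\sigma$ act diagonally on $V\times\G_m$, multiplying the coordinate $t$ of $\G_m$ by $\zeta$. This action is free, so the quotient is a smooth variety. It equals $\Spec_S\sR$, where $\sR$ is the algebra of invariants in the direct image of $\sO_V[t,t^{-1}]$, graded by the degree in $t$. We have $\sR_0=\sO_S$, and $t^l$ is a unit of degree $l$. By Kummer theory $\zeta^{-1}$ is an eigenvalue of $\sigma$ on $k(V)$, so $\sR_1\neq0$. Thus $\sR$ is a Seifert algebra of level $l$.

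Since $\sigma$ is central, the action of $H$ on the factor $V$ induces an action on $(S,\sR)$. Proposition \ref{res} gives an equivariant birational morphism $\tilde S\to S$, with $\tilde S$ smooth and projective. The element $\sigma$ acts trivially on a dense open subset of $\tilde S$, hence on $\tilde S$. Applying the induction hypothesis to $H/\langle\sigma\rangle$, we get birational morphisms $T\to\tilde S/H\to V/H$.
\end{proof}

\subsection{Alterations}
Here is the result that we take from the literature.

\begin{thm}[de Jong]\label{dJ}
Let $Z$ be a projective variety over the perfect field $k$. There exist a smooth projective $k$-variety $V$, a finite group $G$ of automorphisms of $V$ and a $G$-invariant alteration $V\to Z$ such that $k(V)^G$ is purely inseparable over $k(Z)$.
\end{thm}

See \cite[Th. 5.13 and Cor. 5.15]{dJ2}, or \cite[Th. 7.3]{dJ1} when $k$ is algebraically closed. The projectivity of $V$ is part of the construction \cite[5.9 and 5.11]{dJ2}. It is also recorded in \cite[Exp. X, \S 2]{ILO}, where this theorem is the starting point for the proof of Gabber's.

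\begin{cor}\label{alt}
Let $Z$ be a projective $k$-variety and $l$ a prime invertible in $k$. There is an alteration $T\to Z$ of degree prime to $l$, with $T$ smooth and projective over $k$.
\end{cor}

\begin{proof}
The field $k'=k(\mu_l)$ is separable over $k$, and an irreducible component of $Z_{k'}$ has degree $<l$ over $Z$. So we may assume $k'=k$. Take $(V,G)$ as in Theorem \ref{dJ}, and let $H$ be a Sylow $l$-subgroup of $G$. The degree of $V/H\to Z$ is $[G:H]\,[k(V)^G:k(Z)]$, which is prime to $l$. Now apply Proposition \ref{quot}.
\end{proof}

\section{Pure birational motives}\label{s3}

\subsection{The main theorem}
The field $F$ is again arbitrary. We write $\natural$ for the pseudo-abelian envelope.

\begin{thm}[Kahn--Sujatha]\label{main}
Let $(A,\sim)$ be an extendible pair with $p\in A^*$. Then $\sI_\sim=\sL_\sim$. Consequently $\sI_\sim$ is a monoidal ideal, and the identity of $\Mot^\eff_\sim(F,A)$ induces an isomorphism between the categories
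\begin{align*}
\Mot^\rb_\sim(F,A)&=\left(\Mot^\eff_\sim(F,A)/\sL_\sim\right)^\natural,\\
\Mot^\ro_\sim(F,A)&=\left(\Mot^\eff_\sim(F,A)/\sI_\sim\right)^\natural.
\end{align*}
\end{thm}

\begin{proof}
Both $\sI_\sim$ and $\sL_\sim$ are determined by their values on pairs $(h(X),h(Y))$, where $X$ and $Y$ are smooth projective varieties. Fix such a pair, and let $d=\dim X$.

{\bf The inclusion $\sL_\sim\subseteq\sI_\sim$.} An element of $\sL_\sim(h(X),h(Y))$ is a sum of composites
\[h(X)\xrightarrow{\ \alpha\ }h(T)(1)\xrightarrow{\ \beta\ }h(Y)\]
with $T$ a smooth projective variety. By \eqref{hom}, $\alpha$ is represented by a cycle of dimension $d-1$. This cycle is supported on $Z\times T$ for some closed subset $Z\subsetneq X$. Computing \eqref{comp} in Chow groups, we see that $\beta\circ\alpha$ is represented by a cycle supported on $Z\times Y$. So it lies in $\sI_\sim(X,Y)$.

{\bf The inclusion $\sI_\sim\subseteq\sL_\sim$.} We must show that $[W]\in\sL_\sim$ for every vertical subvariety $W\subset X\times Y$. A factorisation of $[W]$ for the pair $(\Z[1/p],\rat)$ yields one for $(A,\sim)$, so we may work with the former. By Lemma \ref{perf}, we may also assume that $F$ is perfect.

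Let $Z$ be the image of $W$ in $X$. It is a subvariety of codimension $c\ge1$. Given a prime $l\ne p$, Corollary \ref{alt} provides an alteration $\pi:T\to Z$ of degree $m$ prime to $l$, with $T$ smooth and projective. Let $g:T\to X$ be the induced morphism.

Choose a dense open subset $Z^0\subseteq Z$ over which $\pi$ is finite and flat. Then $W^0=W\cap(Z^0\times Y)$ is dense in $W$. Let $\beta$ be the closure in $T\times Y$ of the flat pull-back of the cycle $[W^0]$, with the same multiplicities. Each component of $\beta$ has dimension $d$ and maps onto $W$, and
\[(g\times1_Y)_*\beta=m[W]\]
by \cite[Ex. 1.7.4]{fulton}. In view of \eqref{hom} and \eqref{push}, this says that $m[W]$ is the composite
\[h(X)\xrightarrow{\ {}^t\Gamma_g\ }h(T)(c)\xrightarrow{\ \beta\ }h(Y),\]
which belongs to $\sL_\rat$.

The image of $[W]$ in the $\Z[1/p]$-module $\Hom(h(X),h(Y))/\sL_\rat$ thus has finite order, prime to every $l\ne p$. It is therefore $0$.
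\end{proof}

\subsection{Localisation}
Let $\tilde S_r$ be the class of dominant rational maps of smooth projective varieties whose function field extension is purely transcendental. A rational map $s$ defines a correspondence $s_*$, the closure of its graph. In \cite{KS}, the isomorphism of Theorem \ref{main} is presented as a composite
\begin{equation}\label{loc}
\Mot^\rb_\sim(F,A)\to\left(\tilde S_r^{-1}\Mot^\eff_\sim(F,A)\right)^\natural\to\Mot^\ro_\sim(F,A),
\end{equation}
where the middle term is a localisation of additive categories. This presentation also follows from what we have proved.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, an additive functor on $\Mot^\eff_\sim(F,A)$ kills $\sL_\sim$ if and only if it inverts $s_*$ for all $s\in\tilde S_r$. Hence both functors in \eqref{loc} exist and are isomorphisms.
\end{cor}

\begin{proof}
A functor which inverts the projections $h(X\times\P^1)\to h(X)$ kills every $h(X)(1)$, and so kills $\sL_\sim$.

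Conversely, let $f:X\dashrightarrow Y$ and $g:Y\dashrightarrow Z$ be dominant rational maps. Choose a dense open $U\subseteq X$ on which $f$ is defined, and such that $g$ is defined on $f(U)$. Over $U$, the cycles $\bar\Gamma_f\times Z$ and $X\times\bar\Gamma_g$ meet transversally along the graph of $(f,gf)$. So $g_*\circ f_*\equiv(gf)_*$ modulo $\sI_\sim=\sL_\sim$. In particular, birational maps are invertible modulo $\sL_\sim$. So are the projections $Y\times(\P^1)^n\to Y$, and every element of $\tilde S_r$ is a birational map followed by such a projection.
\end{proof}

\subsection{Comments}
1) For rational equivalence, the direct limit of the groups $CH_{\dim X}(U\times Y)$ is $CH_0(Y_{F(X)})$. Theorem \ref{main} thus gives back the formula
\[\Mot^\rb_\rat(F,A)(h(X),h(Y))=CH_0(Y_{F(X)})\otimes A\qquad(p\in A^*).\]

2) Extendibility served only to identify $\sI_\sim(X,Y)$ with the span of the vertical classes. For any adequate pair with $p\in A^*$, the proof shows that this span equals $\sL_\sim(h(X),h(Y))$.

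3) The hypothesis on $p$ is the same as in \cite{KS}, and the method does not remove it. It is needed in Lemma \ref{perf}, and because Corollary \ref{alt} excludes $l=p$. On the other hand, Lemma \ref{key} and Proposition \ref{res} allow $n$ to be divisible by $p$. This matters, since the induction runs through all the levels $l,l-1,\dots,1$.

\end{document}
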